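\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{re}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}

\title[On stable members of families of vector fields]{On structurally stable members of families of analytic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34 D 30, 37 C 20, 34 C 07}

\begin{document}

\begin{abstract}
Let $X_\mu$ be real analytic vector fields on the two-sphere which depend continuously on a point $\mu$ of a complete metric space $\Lambda$. Call a parameter stable if the phase portrait changes only by an isotopy when the parameter moves a little inside $\Lambda$. We prove that the stable parameters are open and dense, with no assumption on the family or on its singular points. In particular structural stability is dense in every semialgebraic class of planar polynomial vector fields. It also follows that the hierarchy of degrees of structural instability, continued through the countable ordinals, exhausts the polynomial vector fields of each degree.
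\end{abstract}

\maketitle

\section{Introduction}

Structural stability was introduced by Andronov and Pontryagin \cite{ap}, and by Peixoto's theorem \cite{pe} it is a dense property of smooth vector fields on the sphere. Very often, however, a vector field belongs to a narrow class. It may be polynomial of a given degree, or have a symmetry, an invariant curve or a centre. Only perturbations inside the class are then allowed, and Peixoto's perturbations are not available. The density problem asks whether the fields which are stable with respect to the class are dense in it.

Let us fix the terminology. A \emph{family} consists of a completely metrizable space $\Lambda$ and real analytic vector fields $X_\mu$, $\mu\in\Lambda$, on $S^2$, such that $X_\mu(p)$ is continuous in $(\mu,p)$. A parameter $\mu_0$ is \emph{stable} if for $\mu$ near $\mu_0$ there are homeomorphisms $H_\mu$ of $S^2$, continuous in $\mu$, such that $H_{\mu_0}=\id$ and $H_\mu$ maps the oriented orbits of $X_{\mu_0}$ onto those of $X_\mu$.

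The density problem has been studied one class at a time. For the space $\mathcal P_n$ of all planar polynomial fields of degree at most $n$ it was solved by Sotomayor \cite{so85}, see also \cite{sh}. Chicone \cite{ch} treated quadratic gradients, and Camacho \cite{ca} the flows on $S^2$ induced by homogeneous quadratic fields in $\R^3$. Jarque and Llibre studied the stability of Hamiltonian polynomial fields \cite{jl} and of polynomial foliations \cite{jl2}. These results rest on special features of the class, for instance on the fact that $\mathcal P_n$ is preserved when all vectors are rotated by a fixed angle. As far as we know, the problem was open even for homogeneous fields of higher degree in $\R^3$.

In holomorphic dynamics there is a general answer. By the theorem of Ma\~n\'e, Sad and Sullivan \cite{mss} and of Lyubich \cite{ly}, stability on the Julia set is dense in \emph{every} holomorphic family of rational maps. We prove that flows on the sphere behave in the same way:

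\begin{theo}\label{main}
In every family of analytic vector fields on $S^2$ the stable parameters form an open and dense set. This remains true if the homeomorphisms $H_\mu$ are required to preserve the sign of a given analytic function $k:S^2\to\R$.
\end{theo}

The fields may have arbitrarily degenerate zeros, curves of zeros, period annuli and persistent polycycles.

\begin{co}\label{poly}
Let $\Lambda\subset\mathcal P_n$ be a closed or a semialgebraic set. Then the fields which are structurally stable under perturbations within $\Lambda$ are open and dense in $\Lambda$. The equivalences extend to the circle at infinity and are close to the identity on the Poincar\'e disc.
\end{co}

Since $\Lambda$ need not be a manifold, the theorem can be applied again to the set of unstable parameters. This brings us to the programme of Andronov and Leontovich, who proposed to classify unstable systems by their \emph{degree of structural instability} (see \cite{algm}). A system has degree one if it is stable among the unstable systems, degree two if it is stable among those which remain, and so on. The first degree is described in \cite{al} and \cite{so74}. For a family, put $\Lambda_0=\Lambda$, let $\Lambda_{\alpha+1}$ be the set of unstable parameters of the family restricted to $\Lambda_\alpha$, and take intersections at limit ordinals. We say that $\mu$ has degree $\alpha$ if $\mu\in\Lambda_\alpha\setminus\Lambda_{\alpha+1}$. A priori this process could stop at a non-empty set without stable points.

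\begin{co}\label{hier}
Every parameter of a family has a degree of structural instability, and for every $\alpha$ the parameters of degree $\alpha$ are open and dense among those of degree at least $\alpha$. If $\Lambda$ is separable, for example if $\Lambda=\mathcal P_n$, then $\Lambda_\alpha=\emptyset$ for some countable ordinal $\alpha$.
\end{co}

\begin{re}
The recent preprint \cite{oa} bounds the number of limit cycles in $\mathcal P_n$, and \cite{gu} deduces a bound for generic smooth families. We do not use these results. Such a bound does not by itself give a single stable parameter (see Example \ref{smooth}). Our question also differs from that of the stability of a family as a whole, which has a negative answer \cite{iks}.
\end{re}

\begin{re}\label{status}
We use the non-accumulation theorem of \'Ecalle \cite{ec} and Ilyashenko \cite{il91} (Theorem \ref{ei}). Yeung \cite{ye} has pointed out a gap in the proof in \cite{il91}. The proof in \cite{ec} is independent of it. If the fields with only non-degenerate zeros are dense in the family, we need only the undisputed hyperbolic case \cite{il84} (see Remark \ref{nondeg}).
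\end{re}

The main obstacle is that limit cycles might appear arbitrarily close to a persistent polycycle for a dense set of parameters. We exclude this by comparing the return maps of \emph{two different} members of the family and applying Baire's theorem in $\Lambda\times\Lambda$ (Lemma \ref{uniform}). We then cut the sphere into bands of orbits and reduce the theorem to a statement about injective maps of intervals. Section \ref{secEx} shows that the theorem fails for $C^\infty$ fields, on the torus and on $S^3$.

\section{Preliminary Results}

The set of stable parameters is open, because we can replace $H_\mu$ by $H_\mu\circ H_{\mu_1}^{-1}$. An open subset of $\Lambda$ is again completely metrizable. Hence it is enough to find one stable parameter in every non-empty family, and we are free to \emph{shrink} $\Lambda$, that is, to replace it by a non-empty open subset. We will do so finitely many times, according to the following rules.

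\begin{enumerate}
\item[(S1)] After shrinking, a continuous real function on $\Lambda$ has constant sign ($+$, $-$ or $0$). Likewise, a continuous family of functions vanishes identically either for all $\mu$ or for no $\mu$.
\item[(S2)] After shrinking, a function $\Lambda\to\mathbb N$ which is upper semicontinuous, or bounded and lower semicontinuous, is constant. Indeed, it takes its least, respectively greatest, value on an open set.
\item[(S3)] If $\Lambda$ is a countable union of sets, then after shrinking one of them is dense. This is Baire's theorem.
\end{enumerate}

A \emph{moving point} is a point which depends continuously on $\mu$. By (S1), finitely many moving points of an interval may be assumed to have constant order. We often omit the index $\mu$.

\begin{defi}
Real analytic functions $g_\mu$ are \emph{admissible} near a compact set $K\subset\R^m$ if they extend holomorphically to a common complex neighborhood of $K$, and the extension is continuous jointly in $\mu$ and in the point.
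\end{defi}

Derivatives and compositions of admissible functions are admissible. By Cauchy's formula, so are their quotients whenever these are holomorphic. The next lemma is a classical argument of Osgood.

\begin{lem}\label{osgood}
Let $K$ be a compact interval or rectangle. Assume that $g_\mu(p)$ is continuous on $\Lambda\times K$ and that every $g_\mu$ is analytic near $K$. After shrinking, $g_\mu$ is admissible near $K$.
\end{lem}

\begin{proof}
Consider the set of $\mu$ for which $g_\mu|_K$ extends to the complex $1/j$-neighborhood of $K$ with modulus at most $j$. It is closed by Montel's theorem, and these sets cover $\Lambda$. By (S3) we may assume that one of them is $\Lambda$. Montel's theorem and the uniqueness of the extension then give continuity in $\mu$.
\end{proof}

\begin{lem}\label{zeros}
Let $g_\mu\not\equiv0$ be admissible near a compact interval $K$. After shrinking, the zeros of $g_\mu$ in $K$ are finitely many distinct moving points with constant multiplicities.
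\end{lem}

\begin{proof}
Choose a complex neighborhood of $K$ on whose boundary one of the $g_\mu$ has no zeros. For nearby parameters the number of zeros inside, counted with multiplicities, is constant. The number of distinct zeros is thus bounded and lower semicontinuous, and by (S2) we may take it constant. By Rouch\'e's theorem each zero now moves continuously and keeps its multiplicity. We apply (S1) to the imaginary parts of the zeros and to their positions relative to the ends of $K$.
\end{proof}

We also need the cylindrical decomposition of a semianalytic set \cite{lo}, with a continuous parameter. The proof is given in the Appendix. Edges and faces of graphs are always open, and a \emph{cell} is a vertex, an edge or a face.

\begin{lem}\label{cad}
Let $K$ be a compact rectangle. After shrinking, the following holds.
\begin{enumerate}
\item If $X\not\equiv0$ is an admissible vector field near $K$, then $K$ is a finite union of fixed rectangles near each of which $X=fY$, where $f$ and $Y$ are admissible and the complex zeros of $Y$ are isolated.
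\item If $g^1,\dots,g^m\not\equiv0$ are admissible near $K$, then there are finitely many moving vertical segments $x=a_i(\mu)$ across $K$ which, together with $\partial K$ and the zero sets of the $g^j$, form a finite graph with constant incidences. Its vertices are moving points on these segments. Every non-vertical edge has the form $y=\alpha_\mu(x)$, $a_i<x<a_{i+1}$, where $\alpha$ is analytic in $x$ and continuous in $(\mu,x)$ up to the ends. The sign of $g^j$ on a cell, and its order in $y$ along a non-vertical edge, are constant and independent of $\mu$.
\end{enumerate}
\end{lem}

Now we recall the facts about singular points which we will use. A zero of a planar vector field is \emph{elementary} if its linear part has a non-zero eigenvalue. Let $Y$ be an analytic germ with an isolated complex zero at the origin, and let $g\not\equiv0$ be an analytic germ with $g(0)=0$. In the first \emph{round} we blow up the origin. In each further round we blow up all real zeros of $\tilde Y$, where $\tilde Y$ denotes locally the pull-back of $Y$ divided by the highest possible powers of the equations of the exceptional curves. Let $\hat g$ be the pull-back of $g$.

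\begin{theo}[\cite{se}, see also \cite{du}, \cite{iy}]\label{red}
After any sufficiently large number of rounds the following condition holds:
\begin{enumerate}
\item[(R)] every real zero of $\tilde Y$ on the exceptional divisor is elementary, and all branches of $\{\hat g=0\}$ through it are invariant, that is, $\hat g$ divides $\tilde Y\hat g$ there.
\end{enumerate}
\end{theo}

The second half of (R) is a standard complement to the first. If a $1$-form $\omega$ defines the foliation and $\gamma$ parametrizes a non-invariant branch, then the order of $\gamma^*\omega$ drops whenever a zero lying on the branch is blown up. Moreover, an elementary zero produces a non-invariant exceptional curve only if it is radial, and then this curve carries no zeros.

\begin{re}\label{local}
Let an admissible vector field have, for all $\mu$, an isolated elementary zero at the origin, with real eigenvalues. By (S1) and (S2) we may assume that the signs of the eigenvalues are constant. If one of them vanishes, we may assume the same for the order and the sign of the first non-zero term of the field on a centre manifold. The stable and centre manifold theorems \cite{hps} then give the familiar picture in a fixed small neighborhood. There are at most four separatrices, namely the orbits which bound hyperbolic sectors and, in the case of a zero eigenvalue, the halves of the strong manifold. They depend continuously on $\mu$. If any other orbit tends to the origin within this neighborhood, then so do all nearby orbits of all nearby fields.
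\end{re}

\begin{defi}
Let $\D$ be the group of germs at $0$ of increasing homeomorphisms of $[0,\infty)$ generated by the analytic germs with positive derivative and by the corner maps. A \emph{corner map} is the transition map across a hyperbolic sector of an isolated elementary zero of an analytic vector field, written in analytic coordinates on analytic transversals to the two separatrices.
\end{defi}

The powers $t^\alpha$, $\alpha>0$, are corner maps of linear saddles. Hence $\D$ contains every analytic germ which vanishes at $0$ and is positive for $t>0$.

\begin{theo}[\'Ecalle \cite{ec}, Ilyashenko \cite{il91}]\label{ei}
An element of $\D$ other than the identity has no fixed points in some interval $(0,\varepsilon)$.
\end{theo}

The theorem is often stated for return maps of polycycles on analytic surfaces. Every finite composition of the generators can be realized as such a return map by gluing \cite[\S0.3]{il91}; see also the introduction of \cite{krs}. It matters for us that the factors may come from different vector fields. This allows us to make the theorem uniform in the parameter:

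\begin{lem}\label{uniform}
Let $R_\mu(t)$ be continuous on $\Lambda\times(0,\varepsilon)$. Assume that for every $\mu$ the germ of $R_\mu$ at $0$ belongs to $\D\setminus\{\id\}$. After shrinking, there is $\delta>0$ such that no $R_\mu$ has a fixed point in $(0,\delta)$.
\end{lem}

\begin{proof}
By Theorem \ref{ei} the closed sets $\{\mu:\ \pm(R_\mu-\id)\ge0\text{ on }(0,1/j)\}$ cover $\Lambda$. By (S3) we may assume that one of them is $\Lambda$. Now apply Theorem \ref{ei} to $R_\nu^{-1}\circ R_\mu\in\D$. It shows that the closed sets
$$B_j=\{(\mu,\nu):\ R_\mu\ge R_\nu\text{ on }(0,1/j)\}$$
and their transposes cover $\Lambda\times\Lambda$. By Baire's theorem and symmetry, some $B_j$ contains a non-empty open product $U\times V$.

If the sign chosen above is $+$, fix $\nu\in V$ and $\delta<1/j$ such that $R_\nu>\id$ on $(0,\delta)$. Then $R_\mu\ge R_\nu>\id$ on $(0,\delta)$ for all $\mu\in U$, and we shrink $\Lambda$ to $U$. If the sign is $-$, we fix $\mu\in U$ and in the same way shrink $\Lambda$ to $V$.
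\end{proof}

\section{Main Result}

In this section we prove Theorem \ref{main}. By (S1) we may assume that no $X_\mu$ vanishes identically. We will use two facts from the Poincar\'e--Bendixson theory. On the sphere, the successive intersections of an orbit with a transversal arc form a monotone sequence. In a simply connected domain without zeros, an orbit meets a transversal arc at most once. Our first step is to cut the sphere into pieces in which the orbits are monotone.

\begin{lem}\label{graph}
After shrinking, $S^2$ is divided into finitely many fixed coordinate squares, near each of which $X=fY$ as in Lemma \ref{cad}(1). The fields $Y$ of different squares differ by positive factors. Moreover, there is a finite graph $G_\mu$, which contains the sides of the squares and moves continuously with constant incidences, such that:
\begin{enumerate}
\item the faces are Jordan domains, and on each face both components of $Y$ have constant sign,
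\item the signs of $f$ and $k$ on each cell are constant and independent of $\mu$,
\item the zeros of $Y$ are moving vertices, they lie in the interiors of the squares, and each square contains at most one of them,
\item each edge is either everywhere transverse to $Y$ for all $\mu$, or lies on an orbit of $Y$, with a fixed direction, for all $\mu$,
\item in each square, $G_\mu$ is the zero set of an admissible function $g$.
\end{enumerate}
\end{lem}

\begin{proof}
We take the six charts given by the central projection of a cube and apply Lemmas \ref{osgood} and \ref{cad}(1). Two local fields $Y$ are proportional and have isolated complex zeros, so they differ by a nowhere vanishing factor. Since $H^1(S^2,\mathbb Z/2)=0$, we can change signs so that these factors are positive. By Lemma \ref{cad}(2), applied to the components of $Y$, its zeros are finitely many moving points. Now rotate the cube and divide its faces by a fine grid. After shrinking, every small square lies in the domain of one of the factorizations, has no zero of $Y$ on its boundary and has at most one inside.

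In each square apply Lemma \ref{cad}(2) to $f$, $k$ and the components of $Y$, omitting those which vanish identically. Let $g$ be the product of these functions and of the equations of the vertical segments and of the horizontal sides. This gives (1), (2), (3) and (5), as well as (4) for the vertical edges.

If $g$ has order $m$ in $y$ along a non-vertical edge, then $Y$ is tangent to this edge exactly at the zeros of $Y(\partial_y^{m-1}g)$. Apply Lemma \ref{cad}(2) once more, with these functions added. It shows that the points of tangency either fill the edge or are finitely many moving points. In the second case we declare them to be vertices. Finally, on a side common to two squares we take the vertices coming from both, and we fix their order by (S1).
\end{proof}

From now on, orbits are those of $Y$, and the zeros of $Y$ are called \emph{singular vertices}. A \emph{chord} is the closure of a component of the intersection of an orbit with a face. By (1), on each face one of the functions $\ell=\pm x\pm y$ increases along the chords and parametrizes them with Lipschitz constant $1$. Thus a chord is an arc with two distinct ends, initial and terminal. Each end is a vertex or a point of a transverse edge. The Lipschitz bound and the continuous dependence of solutions give the following.

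\begin{enumerate}
\item[($\star$)] The value of $\ell$ at the terminal end of the chord through a point $q$ of a face is lower semicontinuous in $(\mu,q)$. Along any convergent sequence $(\mu_n,q_n)\to(\mu,q)$ on which this value is continuous, the parts of the chords after $q_n$ converge uniformly.
\end{enumerate}
The symmetric statement holds for the initial ends.

\begin{defi}
An end of the chord of $Y_\mu$ through $q$ is \emph{tame} if it lies on a transverse edge, or if it is a vertex $v(\mu)$ and for all $(\mu',q')$ near $(\mu,q)$ the corresponding end of the chord through $q'$ is $v(\mu')$.
\end{defi}

By ($\star$), a chord with two tame ends depends continuously on $(\mu,q)$. A tame end at a vertex is possible only if the vertex is singular.

\begin{lem}\label{tame}
After shrinking, there are finitely many moving points $q_j$ in the faces such that every chord with an end which is not tame passes through one of them.
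\end{lem}

\begin{proof}
We list finitely many moving points, and by (S1) keep those which lie in faces.

Let $v$ be a non-singular vertex and $\varphi_\mu(t)$ the solution with $\varphi_\mu(0)=v(\mu)$. Consider a square containing $v$. By Lemma \ref{zeros} there is $\varepsilon>0$ such that $g\circ\varphi_\mu$ either vanishes identically or has no zeros with $0<|t|\le\varepsilon$. Hence every chord in this square with an end at $v$ passes through $\varphi_\mu(\varepsilon)$ or $\varphi_\mu(-\varepsilon)$.

Now let $v$ be singular. By Theorem \ref{red} and (S3) there is $n\ge1$ such that (R) holds after $n$ rounds for a dense set of parameters. We perform these $n$ rounds for all $\mu$ at once. Suppose that a centre is a moving point, and translate it to the origin. By (S2), the orders of the pull-backs of $Y$ and $g$ along the new exceptional curve may be taken constant. After division by the corresponding powers we obtain admissible $\tilde Y$ and $\tilde g$. In each of the two standard charts, \emph{mark} on the new curve the zeros of $\tilde g$ and of those components of $\tilde Y$ which do not vanish identically on it. By Lemma \ref{zeros} the marked points are finitely many moving points. They include the zeros of $\tilde Y$, so by (S1) we can proceed to the next round.

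After $n$ rounds and further shrinking, (R) holds for all $\mu$. Indeed, being elementary is an open condition. Once the order of $\hat g$ at a zero of $\tilde Y$ is constant, the remainder in the Weierstrass division of $\tilde Y\hat g$ by $\hat g$ is admissible. It vanishes for a dense set of parameters, hence for all. Let $E$ be the real exceptional divisor. Near an unmarked point of $E$ the set $\{\hat g=0\}$ coincides with $E$, which is smooth and either invariant or transverse to $\tilde Y$.

Consider a chord with an end at $v$. We claim that its lift tends to a single point of $E$. Otherwise its limit set, being connected, contains an unmarked point $z$. If $E$ is transverse at $z$, then every piece of orbit near $z$ runs into $E$. The chord contains at most one such piece at each end, so the lift does converge. If $E$ is invariant at $z$, then the lift crosses twice a short transversal issuing from $z$. This transversal lies in the face of the chord, which is impossible.

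There are three cases for the limit point $z$. If $z$ is unmarked, then $E$ is transverse there and the end is tame. If $z$ is marked and $\tilde Y(z)\ne0$, we argue as for a non-singular vertex, with $\hat g$ in place of $g$. Finally let $\tilde Y(z)=0$. By (R), an orbit near $z$ which starts outside $\{\hat g=0\}$ stays outside. So by Remark \ref{local} either the end is tame, or the lifted chord contains one of the local separatrices. We choose a moving point on each of these and project it to the sphere.
\end{proof}

We call the chords through the points $q_j$ \emph{special}. After shrinking they depend continuously on $\mu$. To see this, consider the terminal end of one of them. If it lies on a transverse edge for some $\mu$, then it does so for nearby $\mu$. Otherwise it is always a vertex. We then fix the order of the values of $\ell$ at the vertices of the face, and pass to the set where the value at the terminal end has the highest rank that occurs. This set is open by ($\star$). In both cases ($\star$) gives continuity. Initial ends are treated in the same way.

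By (S1) we may assume that the special chords are distinct and that their ends have constant order. Adding them to $G_\mu$ we get a graph $G_\mu^+$, which again moves continuously with constant incidences. Its faces are Jordan domains, which we call \emph{bands}. They play the role of the canonical regions in the classical proofs of structural stability.

\begin{lem}\label{bands}
For every band $B$ there are surjections $\Phi_\mu:[0,1]^2\to\overline{B_\mu}$, continuous in $(\mu,s,t)$, with the following properties.
\begin{enumerate}
\item $\Phi_\mu$ maps $(0,1)^2$ homeomorphically onto $B_\mu$, and the paths $\Phi_\mu(s,\cdot)$, $0<s<1$, are the chords in $B_\mu$.
\item Each side of the square is mapped either to a vertex or homeomorphically onto a path in $G_\mu^+$. This vertex or path is the same for all $\mu$.
\item The initial ends of the chords either fill an open interval $J$ of a transverse edge or all equal a singular vertex. The same holds for the terminal ends, with an interval $J'$. At least one of $J,J'$ is present.
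\end{enumerate}
\end{lem}

\begin{proof}
All chords in $B$ have tame ends, so they vary continuously. Since $B$ is connected, their initial ends either all equal one singular vertex or fill an open interval of one transverse edge. The same is true of the terminal ends. The two ends of a chord are distinct, so by Lemma \ref{graph}(3) they are not both singular. This gives (3). An end point of $J$ is a vertex of $G^+_\mu$, for otherwise it would be the initial end of a chord in another band, whose interval would overlap $J$. The same applies to $J'$.

By symmetry assume that $J$ is present, and parametrize it affinely by $s\in(0,1)$. Let $\Phi_\mu(s,\cdot)$ be the chord starting at $s$, parametrized affinely in $\ell$. If $J'$ is present, then $s\mapsto\Phi_\mu(s,1)$ is a homeomorphism onto $J'$. It remains to extend $\Phi$ to $s=0,1$.

Let $\mu_n\to\mu$ and $s_n\to0$. By the Arzel\`a--Ascoli theorem a subsequence of the paths $\Phi_{\mu_n}(s_n,\cdot)$ converges. The limit is constant or injective, because $\ell$ is affine along it. It avoids $B\cup J\cup J'$, because on this set $s$ is a positive continuous function of the point and the parameter. It starts at an end of $J$, and it finishes at the corresponding end of $J'$ or at the singular vertex. The arc $\partial B\setminus J$ contains only one such path, and $\ell$ determines its parametrization. So the limit does not depend on the sequence, and the extension is continuous. The case $s=1$ is the same.
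\end{proof}

Let $\Sigma$ be the disjoint union of the transverse edges of $G_\mu$. We identify each of them with $(0,1)$ by an affine function of $x$, or of $y$ if the edge is vertical. Every band for which both $J$ and $J'$ are present defines an analytic diffeomorphism $J\to J'$, which we call a \emph{branch}. By Lemma \ref{bands} it extends to the closed intervals, continuously in $\mu$. The branches together form an injective partial map $T_\mu$ of $\Sigma$.

A \emph{circuit} is a sequence $w$ of branches $T_1,\dots,T_p$, with domains in distinct edges $e_1,\dots,e_p$, such that $T_j$ takes values in $e_{j+1}$, where $e_{p+1}=e_1$. There are finitely many circuits. The return map $R_w=T_p\circ\dots\circ T_1$ is increasing, and it is defined on an open interval $I_w\subset e_1$. After shrinking, $I_w$ is either always empty, in which case we discard $w$, or never empty, in which case its ends are moving points.

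\begin{lem}\label{returns}
After shrinking, for every circuit $w$ either $R_w=\id$ for all $\mu$, or the fixed points of $R_w$ in $\overline{I_w}$ are finitely many distinct moving points, and the signs of $R_w-\id$ between them do not depend on $\mu$.
\end{lem}

\begin{proof}
First we check that, for a fixed $\mu$, every one-sided germ of a branch at a point of $\overline J$ belongs to $\D$ (we measure the distance from this point and from its image). This is the usual first step in Dulac's problem. At interior points the germ is analytic. Consider an end of $J$, and resolve the singular vertex of the face, if there is one, so that (R) holds. The lifts of $J$ and $J'$ are not invariant, hence they end at points where $\tilde Y\ne0$. Near such an end the coordinate on the edge and a local first integral are non-constant analytic functions of a Puiseux parameter. So they differ by an element of $\D$.

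As the initial point tends to the end of $J$, the lifted chords follow an orbit of $\tilde Y$. If this orbit tends to a zero before reaching the end of $J'$, then the chords, which do not tend to this zero, cross a hyperbolic sector. They then follow the next separatrix, and so on. No sector is crossed twice, since a chord meets a transversal in its face at most once. Thus the germ is a finite composition of elements of $\D$.

By (S1), either $R_w=\id$ for all $\mu$ or for no $\mu$. In the second case no germ of $R_w$ is the identity, by analyticity. We may also assume that each end of $I_w$ is fixed either always or never. After shrinking, a one-sided neighborhood of each end, of length independent of $\mu$, contains no fixed point of $R_w$ in $I_w$. For a fixed end this is Lemma \ref{uniform}, and for the other ends it follows by continuity. Hence we may assume that all fixed points in $I_w$ lie in one compact interval contained in $I_w$ for all $\mu$. There we apply Lemmas \ref{osgood} and \ref{zeros}, and then (S1).
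\end{proof}

\begin{lem}\label{conj}
After shrinking, for any $\mu_0\in\Lambda$ there are homeomorphisms $h_\mu$ of $\Sigma$, increasing on each edge and continuous in $\mu$ in the uniform topology, such that $h_{\mu_0}=\id$, $h_\mu$ conjugates $T_{\mu_0}$ to $T_\mu$, and $h_\mu$ matches the ends of the special chords.
\end{lem}

\begin{proof}
Let $C\subset\Sigma$ consist of the ends of the special chords, the ends of the intervals $I_w$ and the fixed points from Lemma \ref{returns}, as far as they lie in $\Sigma$. In particular $C$ contains the ends of the domains and ranges of the branches. We may assume that the points of $C$ have constant order.

From every class of cyclically equivalent circuits with $R_w\ne\id$ choose one, and write $R=R_w$. For each fixed point $a\in\overline{I_w}$ and each side of $a$ lying in $I_w$, let $b=a\pm\varepsilon$ be on this side, and let $A$ be the open interval between $a$ and $b$. If $R$ moves $A$ towards $a$, we call $\bigcup_{0\le j<p}T^j(A)$ an \emph{attracting trap}. Otherwise we call $\bigcup_{0\le j<p}T^{-j}(A)$ a \emph{repelling trap}. These sets are mapped into themselves by $T$ and by $T^{-1}$, respectively. Different traps come from different periodic orbits of one-sided germs. So, taking $\varepsilon$ small and shrinking, we may assume that the traps are disjoint and contain no point of $C$ and none of the points $b$. We may also assume that $|R-\id|\ge\delta>0$ at all points of $I_w$ which are neither fixed nor in a trap. We add the points $b$ to $C$.

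We claim that there is $L$, independent of $\mu$, such that among any $L$ consecutive points of an orbit of $T$ there is a periodic point or a point of a trap. An orbit visits each edge monotonically, so it never returns to a branch after it has used another branch on the same edge. Hence, between two successive moments at which some branch is used for the first time, the branch applied depends only on the edge. The number of such moments is at most the number of branches. So a sufficiently long piece of orbit follows one circuit more than $1/\delta+2$ times in a row. If its return map is the identity, the orbit is periodic. Otherwise the orbit cannot move by at least $\delta$ at every turn, so it meets a fixed point or a trap. This proves the claim. We take $L$ larger than the number of edges, which bounds all periods.

Let $O_\mu=\{T_\mu^n(c):\ c\in C,\ n\in\mathbb Z\}$, where we take the iterates which are defined. Using (S1) step by step, we arrange that for $|n|\le L$ the iterates $T^n(c)$ are defined for the same pairs $(c,n)$ for all $\mu$, and that they are moving points with constant order. Then the same is true for all $n$. Indeed, the forward orbit of $c$ cannot meet a repelling trap, because $c$ lies in none. So within $L$ steps it stops, closes up, or enters an attracting trap. Since $T$ is injective, it enters at a point $y\in A\setminus R(A)$. Its later points are $T^j(R^m(y))$. In the interval $T^j(A)$ such points are ordered first by $m$ and then by $y$. Backward orbits behave symmetrically and do not meet attracting traps. Hence the order of $O_\mu$ is determined by the iterates with $|n|\le L$. We also see that $O_\mu$ is closed in $\Sigma$, as it accumulates only at points of $C$ and at ends of edges.

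Put $h_\mu(T_{\mu_0}^n(c(\mu_0)))=T_\mu^n(c(\mu))$. This is an order preserving bijection $O_{\mu_0}\to O_\mu$, so it matches the components of the complements, which we call \emph{gaps}. Each of the maps $T^{\pm1}$ is either undefined on a gap or sends it onto a gap, in a way independent of $\mu$. Suppose that $T^m$ maps a gap onto itself, where $m>0$. A gap which meets a trap lies in it, between two points of the orbit of $b$, and is not periodic. So by the claim all points of our gap are periodic. Being increasing, $T^m$ is the identity on it.

In every orbit of gaps choose one gap and let $h_\mu$ be affine on it. Extend $h_\mu$ to the other gaps by the rule $h_\mu\circ T_{\mu_0}=T_\mu\circ h_\mu$. By the previous paragraph this is consistent for periodic gaps. We obtain an increasing bijection of each edge, and $h_\mu(x)$ is continuous in $\mu$ for every $x$. For increasing homeomorphisms of an interval this implies continuity in the uniform topology.
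\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Shrink $\Lambda$ so that all the lemmas of this section hold, and fix $\mu_0\in\Lambda$. First we define $H_\mu:G^+_{\mu_0}\to G^+_\mu$. It sends each vertex to the corresponding vertex and equals $h_\mu$ on $\Sigma$. It is affine in the coordinate on the invariant edges, and affine in $\ell$ on the special chords.

Let $B$ be a band. By Lemma \ref{conj} there is an increasing homeomorphism $\eta$ of $[0,1]$ such that
$$H_\mu(\Phi_{\mu_0}(s,t))=\Phi_\mu(\eta(s),t)\quad\text{for }t=0,1.$$
When both $J$ and $J'$ are present, the same $\eta$ serves for both values of $t$ because $h_\mu$ is a conjugacy. For $i=0,1$ define $\tau_i$ by $H_\mu(\Phi_{\mu_0}(i,t))=\Phi_\mu(i,\tau_i(t))$, and take $\tau_i=\id$ if this side of the square is mapped to a vertex. Put
$$H_\mu(\Phi_{\mu_0}(s,t))=\Phi_\mu\big(\eta(s),\,(1-s)\tau_0(t)+s\tau_1(t)\big).$$
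On the boundary of the square this agrees with the map already defined, and in the interior $\Phi_{\mu_0}$ is injective. So $H_\mu$ is well defined. It is continuous jointly in $\mu$ and in the point, because $\Phi_{\mu_0}$ is a proper surjection. Doing this for all bands we obtain a continuous family of homeomorphisms of $S^2$ with $H_{\mu_0}=\id$.

The map $H_\mu$ sends chords onto chords and invariant edges onto invariant edges, preserving their directions. It also matches the singular vertices. Every non-constant orbit of $Y$ is a chain of chords and invariant edges, joined at non-singular points. Hence $H_\mu$ maps the oriented orbits of $Y_{\mu_0}$ onto those of $Y_\mu$. By Lemma \ref{graph}(2) it preserves the signs of $f$ and $k$. The zeros of $X$ are those of $f$ and of $Y$. Its other orbits are the components of the orbits of $Y$ with the zeros of $f$ removed, oriented according to the sign of $f$. Thus $\mu_0$ is stable.
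\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Closed and semialgebraic subsets of $\mathcal P_n$ are $G_\delta$ sets, so they are completely metrizable. The Poincar\'e compactification of a field from $\mathcal P_n$ is an analytic field on $S^2$ which depends linearly on the coefficients. On the upper hemisphere its oriented orbits are those of the planar field. We apply Theorem \ref{main} with the height function as $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hier}]
Every $\Lambda_\alpha$ is closed, hence completely metrizable. By Theorem \ref{main}, $\Lambda_{\alpha+1}$ is nowhere dense in $\Lambda_\alpha$. So the sets $\Lambda_\alpha$ decrease strictly until they become empty, and each point leaves them at a successor step. In a separable metrizable space a strictly decreasing transfinite sequence of closed sets is countable.
\end{proof}

\begin{re}\label{nondeg}
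Suppose that the fields with only non-degenerate zeros are dense in the family. After shrinking, all the fields have this property. Theorem \ref{ei} was used only for the germs of the maps $R_w$ at fixed ends, and for quotients of two such germs. The corresponding turns of orbits cannot approach a node. Indeed, they would then lie in a small neighborhood of the node and wind around it, which is prevented by a smooth invariant curve through the node. Blowing up a zero with non-real eigenvalues produces no real zeros, and blowing up a hyperbolic saddle produces only hyperbolic saddles. Hence only corner maps of hyperbolic saddles occur, and for these Theorem \ref{ei} is proved in \cite{il84}, see also \cite{iy}.
\end{re}

\section{Examples}\label{secEx}

The first example is a class for which the density problem was solved before only in low degree. The others mark the limits of the results.

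\begin{ex}
A homogeneous polynomial field $V$ of degree $d$ in $\R^3$ induces the field $V(x)-\langle V(x),x\rangle x$ on $S^2$. By Theorem \ref{main}, for every $d$ the fields $V$ whose induced flow is stable under perturbations of the coefficients form an open and dense set. The values of the induced fields at any point fill the tangent plane. So by Sard's theorem the zeros are generically non-degenerate, and Remark \ref{nondeg} applies. For $d=2$ Camacho \cite{ca} proved more, namely that the generic induced flow is Morse--Smale. We do not prove this for $d>2$. In an arbitrary family the stable fields need not be Morse--Smale, since a centre or a saddle connection may persist.
\end{ex}

\begin{ex}\label{smooth}
Let $z$ be the height and $\theta$ the longitude on $S^2$. Enumerate the rational numbers as $\mu_1,\mu_2,\dots$, and choose a $C^\infty$ function $\varphi(z,\mu)\ge0$ whose zero set consists of the line $z=0$ and the points $(1/(j+1),\mu_j)$. The field
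$$\dot\theta=1,\qquad \dot z=(1-z^2)\varphi(z,\mu)$$
has two closed orbits for rational $\mu$ and one for irrational $\mu$. Thus this $C^\infty$ family has no stable parameter, although it has at most two limit cycles. This is the behavior excluded by Lemma \ref{uniform}.
\end{ex}

\begin{ex}
Consider the fields $\partial_x+\mu\partial_y$ on the torus and $(iz_1,i\mu z_2)$ on $S^3\subset\mathbb C^2$, where $\mu>0$. All orbits are closed exactly when $\mu$ is rational. So these analytic families have no stable parameter.
\end{ex}

\begin{ex}
Consider the fields $\dot\theta=1$, $\dot z=(1-z^2)P(z)$. Let $\Lambda^{(n)}$ be the set of real polynomials $P$ of degree $n$ with leading coefficient $2^{-n}$ and all complex roots in the disc $|z|\le1/2$. Put $\kappa(P)=\sum(m_i-1)$, where the $m_i$ are the multiplicities of the real roots. Near a polynomial with $\kappa=j$, the condition $\kappa\ge j$ forces the same real multiplicities, and hence the same phase portrait. A polynomial with $\kappa>j$ can be perturbed within $\{\kappa\ge j\}$ so that it gains a real root. So the degree of structural instability of $P$ in $\Lambda^{(n)}$ is $\kappa(P)$. The space $\{0\}\cup\bigcup_n\Lambda^{(n)}$ is compact in the uniform norm on $[-1,1]$, and in this family $P=0$ has degree $\omega$. Thus infinite ordinals are needed in Corollary \ref{hier}.
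\end{ex}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{cad}]
Write $K=I\times I'$, and let $g\not\equiv0$ be admissible near $K$. We first put $g$ into Weierstrass form. After shrinking there is $y_0\in I'$ with $g_\mu(\cdot,y_0)\not\equiv0$ for all $\mu$. By Lemma \ref{zeros} the zeros of this function in $I$ are moving points $b_j$. By (S2) the order $n_j$ of $g$ along the line $x=b_j$ may be taken constant. Put $c=\prod(x-b_j)^{n_j}$. Then $g/c$ is admissible and vanishes identically on no vertical segment of $K$.

Fix a parameter and a point $x_0\in I$. Choose a complex neighborhood of $I'$, symmetric with respect to the real axis, on whose boundary $(g/c)(x_0,\cdot)$ has no zeros. For nearby $(\mu,x)$, the power sums of the zeros inside are given by Cauchy integrals, so they are admissible. By compactness, after shrinking we can cut $I$ into finitely many fixed intervals, over each of which
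$$g=u(x,y)\,c(x)\,p(x,y).$$
Here $u$ is admissible and has no zeros, and $p$ is a monic polynomial in $y$ with admissible coefficients.

After shrinking, the monic greatest common divisor of two such polynomials also has admissible coefficients. Indeed, by (S1) every leading coefficient met in Euclid's algorithm vanishes identically either for all $\mu$ or for no $\mu$. So the coefficients of the divisor are quotients of admissible functions. They are holomorphic, because the roots of a monic polynomial are locally bounded.

To prove (1), write the components of $X$ as $u_1c_1p_1$ and $u_2c_2p_2$. Fix the order of the roots of $c_1c_2$ by (S1), and put $f=\gcd(c_1,c_2)\gcd(p_1,p_2)$. If one component vanishes identically, take the other one as $f$.

To prove (2), let $g$ be the product of the $g^j$ and of the equations of the horizontal sides of $K$. The discriminant of $p/\gcd(p,p_y)$ is admissible and does not vanish identically. Let the $a_i$ be its real zeros, the roots of $c$ and the ends of the fixed intervals. By Lemma \ref{zeros} and (S1) they are moving points with constant order. Between two consecutive $a_i$ the number of distinct complex roots of $p$ is constant. Hence the real roots are analytic in $x$, continuous in $(\mu,x)$, and never meet. By Rouch\'e's theorem the order of each $g^j$ in $y$ is constant along each root, and after shrinking it is independent of $\mu$. The roots in $I'$ are the non-vertical edges.

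On each segment $x=a_i$ apply Lemma \ref{zeros} to $p$ and to those $g^j$ which do not vanish identically on it. Their zeros are the vertices. The set of roots of a monic polynomial is continuous in the coefficients. So, as $x\to a_i$, each root tends to one of these vertices, locally uniformly in $\mu$. After a last shrinking the incidences and the signs are constant.
\end{proof}

\end{document}
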